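\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Concentration bounds for iterative algorithms\\ with step sizes chosen in hindsight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Time-uniform bounds for stochastic algorithms let the stopping time depend on the data, but they require deterministic or predictable step sizes. We remove this requirement. For stochastic gradient descent on Lipschitz, strongly convex losses, we construct one event of probability $1-\delta$ on which a concentration bound holds for all times, all starting points and all step-size sequences, including those that depend on the entire data stream. Lowering the step size in hindsight is free, and increases are charged in proportion to their size. In particular, the optimal rate $(\log(1/\delta)+\log\log t)/t$ holds simultaneously for all nonincreasing schedules in a suitable band of order $1/t$, with no smoothness and no dependence on the dimension $d$. If only the population loss is strongly convex, the dimension enters through a lower-order term $d^2/t^2$. The proof is a pathwise comparison with runs of constant step size. We obtain guarantees of the same kind for proximal and heavy-ball methods and, through a new inequality for matrix products, for Oja's algorithm. Lower bounds show that the charge for increases is necessary, and that tuning a single scalar can spoil the excess risk.
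\end{abstract}

\tableofcontents

\section{Introduction}

Many estimators are computed by a stochastic algorithm that reads one observation at a time. The user supplies a starting point $x_0$ and step sizes $\eta=\{\eta_t\}_{t\ge1}$, and the algorithm returns iterates $x_t=x_t(x_0,\eta)$ that are meant to approach a parameter $x^*$. Classical results control the error at one deterministic time. Pham, Rinaldo and Sarkar \cite{PRS} argued that this is too weak when decisions are made by looking at the data. For stochastic gradient descent (SGD) and Oja's algorithm they proved \emph{time-uniform} bounds,
\begin{equation}\label{eq:anytime}
\Pp\big(\forall t:\ \|x_t(x_0,\eta)-x^*\|^2\le r(t,\delta)\big)\ge1-\delta,
\end{equation}
whose width decays at the optimal rate $\log\log t/t$. Under \eqref{eq:anytime}, the time at which the algorithm is stopped can be selected after all the data have been seen.

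The stopping time is only one of the choices made in this way. One runs the algorithm, inspects the output, changes the learning rate or the moment at which it decays, and runs it again on the same sample. The schedule that is finally kept depends on the whole sample, so that even $\eta_1$ is a function of the last observation. The noise terms are then no longer martingale differences, and \eqref{eq:anytime} does not apply. To cover this practice one needs a bound of the form
\begin{equation}\label{eq:uniform}
\Pp\big(\forall t,\ \forall x_0,\ \forall\eta:\ \|x_t(x_0,\eta)-x^*\|^2\le r(t,\delta,\eta)\big)\ge1-\delta.
\end{equation}

It is not clear that \eqref{eq:uniform} can hold with a useful width. A user who sets some step sizes to zero can discard any observations. Monotone schedules rule this out, but they form an infinite-dimensional class, and for nonsmooth losses the iterates are not even continuous in $\eta$. In fact, we show that in high dimension, tuning a single real number can keep SGD far from $x^*$ on a problem with convex losses, bounded subgradients and a strongly convex objective.

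We prove that \eqref{eq:uniform} nevertheless holds at the optimal rate in wide generality. As in \cite{PRS}, the starting point is a recursion of Robbins--Siegmund type. The difference is that we use it for every comparison point $u$, and not only for $u=x^*$:
\[
\|x_t-u\|^2\le(1-\lambda\eta_t)\|x_{t-1}-u\|^2-2\eta_t\big(f_t(x_{t-1})-f_t(u)\big)+\ve_t .
\]
Here $f_t$ is the loss of the $t$th observation and $\lambda$ is its modulus of convexity. In exchange, we assume nothing about how $x_t$ and $\eta_t$ depend on the data. Our contributions are the following.

\begin{itemize}
\item Theorem~\ref{thm:main} bounds all solutions of this recursion on a single event. For strongly convex losses and nonincreasing step sizes, the bound is essentially the textbook bound on the \emph{expected} error of a \emph{fixed} schedule, multiplied by the logarithmic factor that uniformity in time already requires.
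\item The rate $(\log(1/\delta)+\log\log t)/t$ follows for SGD, the proximal point method and the heavy-ball method, simultaneously over an infinite-dimensional class of schedules (Corollaries~\ref{cor:lil} and~\ref{cor:alg}). The bound is dimension-free when each loss is strongly convex. When only the population loss is strongly convex, as in \cite{PRS}, it has an extra term $d^2/t^2$.
\item Proposition~\ref{prop:prod} is a concentration inequality for products of random matrices that is uniform over the weights. It gives a bound of the form \eqref{eq:uniform} for Oja's algorithm with a warm start (Theorem~\ref{thm:oja}).
\item Theorem~\ref{thm:lower} shows that increases of the step size must be paid for, that the fast rate does not extend to the excess risk, and that the dimension cannot be removed when the individual losses are merely convex.
\end{itemize}

Section~\ref{sec:main} states the main results, and Section~\ref{sec:app} gives the applications and lower bounds. Section~\ref{sec:outline} explains the method and Section~\ref{sec:concl} lists open questions. The proofs follow.

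\subsection{Related results}

Rakhlin, Shamir and Sridharan \cite{RSS} bounded the iterates of strongly convex SGD uniformly over a finite horizon. The bounds of \cite{PRS} hold over an infinite horizon, for one deterministic schedule. Time-uniform bounds for matrix products with given step sizes appear in \cite{PR}. Aolaritei, L\'evy, Bach and Jordan \cite{ALBJ} construct observable confidence sequences for SGD with predictable step sizes. Bonnerjee and Ramdas \cite{BR} treat general recursions with predictable coefficients, including momentum methods and Oja's algorithm. These two works have much better constants than ours, but they do not allow a step size to depend on future observations. A finite grid of schedules can be handled by a union bound, at a cost that grows with the grid; see for instance \cite{CH}. We know of no earlier bound of the form \eqref{eq:uniform} at the optimal rate.

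Several of our tools have a history. Sample-path convergence criteria for stochastic approximation are studied in \cite{WCK}, and perturbed Lyapunov functions in \cite{KY}. Our recursion is a discrete evolution variational inequality \cite{AGS}. Two runs with different step sizes for a single operator were compared by Kobayashi \cite{Kob}, and two nonsmooth SGD runs with equal step sizes by Bassily et al.\ \cite{BFGT}. The dyadic argument for matrix products is in the spirit of Young \cite{Young} and Davie \cite{Davie}; rough paths were used for non-predictable step sizes in SDE solvers in \cite{FJ}. Our high-dimensional examples combine the unobserved-direction construction of \cite{SSSS,Feldman} with Nemirovski's maximum function, as used in \cite{BFGT,AKL}.

\section{Main results}\label{sec:main}

\subsection{Preliminaries}

Let $\X\subset\R^d$ be nonempty, closed and convex, with Euclidean projection $\Pi$. Let $\xi_1,\xi_2,\dots$ be i.i.d., and put $\F_t=\sigma(\xi_1,\dots,\xi_t)$. The losses and their subgradients are $f_t=f(\cdot\,;\xi_t)$ and $g_t=g(\cdot\,;\xi_t)$, where $f$ and $g$ are jointly measurable.

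\begin{assumption}\label{ass}
The function $F=\E f_1$ is finite and $\mu$-strongly convex on $\X$, with $\mu>0$, and $x^*$ is its minimizer over $\X$. For some $\lambda\in\{0,\mu\}$ and all $x,u\in\X$,
\[
\|g_t(x)\|\le G,\qquad f_t(u)\ge f_t(x)+\ip{g_t(x)}{u-x}+\frac\lambda2\|u-x\|^2 .
\]
\end{assumption}

The case $\lambda=\mu$ covers $\ell_2$-regularized problems, such as support vector machines and ridge regression with bounded data on a ball. The case $\lambda=0$ is the strongly convex setting of \cite{PRS}, without differentiability. In both cases $f_t$ is $G$-Lipschitz and $\E g_1(x)$ is a subgradient of $F$, so
\begin{equation}\label{eq:basic}
F(x)-F(x^*)\ge\frac\mu2\|x-x^*\|^2,\quad
\E\ip{g_1(x)-g_1(u)}{x-u}\ge\mu\|x-u\|^2,\quad
\operatorname{diam}\X\le\frac{2G}\mu .
\end{equation}
Write
\[
\Gamma_{s,t}=\mu\sum_{j=s+1}^t\eta_j,\qquad \ell_t=\log(1/\delta)+\log\log(t+15).
\]
For projected SGD, $x_t=\Pi(x_{t-1}-\eta_tg_t(x_{t-1}))$, with deterministic $x_0$ and $\eta$, the standard analysis gives
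\begin{equation}\label{eq:textbook}
\E\|x_t-x^*\|^2\le e^{-2\Gamma_{0,t}}\|x_0-x^*\|^2+G^2\sum_{s=1}^te^{-2\Gamma_{s,t}}\eta_s^2 .
\end{equation}
This is our benchmark.

\subsection{A pathwise Robbins--Siegmund lemma}

\begin{definition}
Fix a realization of the data. A \emph{descent path} consists of points $x_t\in\X$, step sizes $\eta_t\in[0,1/\mu]$ and slacks $\ve_t\ge0$ such that, for all $t\ge1$ and all $u\in\X$,
\begin{equation}\label{eq:rec}
\|x_t-u\|^2\le(1-\lambda\eta_t)\|x_{t-1}-u\|^2-2\eta_t\big(f_t(x_{t-1})-f_t(u)\big)+\ve_t .
\end{equation}
\end{definition}

No measurability is involved. Expanding the square shows that every run of projected SGD with step sizes in $[0,1/\mu]$ is a descent path with $\ve_t=G^2\eta_t^2$. For $a>0$, and with $\eta_0=0$, we measure the cost of a schedule by
\begin{equation}\label{eq:nt}
n_t=1+t\sum_{s=1}^te^{-a\Gamma_{s,t}}\Big(\mu^2\eta_s^2+\mu(\eta_s-\eta_{s-1})_+\Big).
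\end{equation}

\begin{thm}\label{thm:main}
Let Assumption~\ref{ass} hold and let $\delta\in(0,1)$. If $\lambda=\mu$, take any $a\in(0,2)$ and put $d_*=0$. If $\lambda=0$, take $a=1/80$ and put $d_*=d$. There is an event $\Omega_\delta$ with $\Pp(\Omega_\delta)\ge1-\delta$ on which \emph{every} descent path satisfies, for \emph{every} $t\ge1$,
\[
\|x_t-x^*\|^2\le C_a\bigg[e^{-a\Gamma_{0,t}}\|x_0-x^*\|^2+\sum_{s=1}^te^{-a\Gamma_{s,t}}\ve_s
+\frac{G^2}{\mu^2}\Big(\frac{n_t(\ell_t+\log n_t)}{t}+\frac{d_*^2n_t^2}{t^2}\Big)\bigg].
\]
The constant $C_a$ depends only on $a$.
\end{thm}

We comment on three aspects of the result.

\emph{What may depend on the data.} The starting point, the step sizes, the slacks and the time $t$ can be arbitrary functions of the whole sequence $\xi_1,\xi_2,\dots$. For example, $x_0$ may come from an earlier pass over the same sample, and $\eta$ from any amount of tuning on it. The step sizes need not depend on $\delta$, and $n_t$ can be computed from the schedule that was actually used.

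\emph{Comparison with a fixed schedule.} Let $\lambda=\mu$. The squares in \eqref{eq:nt} reproduce the sum in \eqref{eq:textbook}, with any exponent $a<2$ in place of $2$. The price of hindsight is the second term in \eqref{eq:nt}, which charges only increases. A nonincreasing schedule has one increase, from $\eta_0=0$ to $\eta_1$, and it is forgotten at the same speed as the initial condition.

\emph{The logarithmic factor.} If $n_t$ is bounded, the factor $\ell_t$ is the one dictated by the law of the iterated logarithm, since the sample mean is an instance of SGD. If $\eta$ is nonincreasing and $\mu\eta_t\asymp t^{-\kappa}$ with $0<\kappa<1$, then splitting \eqref{eq:nt} at $s=t/2$ gives $n_t\lesssim t^{1-\kappa}$. The bound is then of order $t^{-\kappa}\log t$, which is the order of the almost sure fluctuations for a single schedule \cite{Pel}.

\subsection{An explicit class of step sizes}

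For $0<c\le A$ and $t_0\ge0$, let $\mathcal S(\mu;c,A,t_0)$ be the set of sequences in $[0,1/\mu]$ such that, for all $t\ge1$,
\begin{equation}\label{eq:class}
\frac{c}{t+t_0}\le\mu\eta_t\le\frac{A}{t+t_0},\qquad
\mu\sum_{s>t}(\eta_s-\eta_{s-1})_+\le\frac{A}{t+t_0}.
\end{equation}
The second condition is automatic for nonincreasing schedules. It also leaves room for a bounded number of restarts per doubling of time.

\begin{corollary}\label{cor:lil}
Let $c>1/2$ if $\lambda=\mu$, and $c>80$ if $\lambda=0$. On $\Omega_\delta$, every descent path with $\eta\in\mathcal S(\mu;c,A,t_0)$ and $\ve_t\le KG^2\eta_t^2$ for all $t$ satisfies
\begin{equation}\label{eq:lil}
\|x_t-x^*\|^2\le C\,\frac{G^2}{\mu^2}\Big(\frac{\log(1/\delta)+\log\log(t+15)}{t}+\frac{d_*^2}{t^2}\Big)\qquad\text{for all }t\ge1,
\end{equation}
where $C$ depends only on $c,A,t_0$ and $K$.
\end{corollary}

Up to the constant, the leading term is the bound that \cite[Corollary 1]{PRS} gives for one schedule. The threshold $c>1/2$ is needed for a $1/t$ rate even when the schedule is fixed \cite{Chung}. The value $80$ has not been optimized.

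\section{Applications}\label{sec:app}

\subsection{SGD algorithms}

Besides projected SGD, consider the stochastic proximal point method,
\begin{equation}\label{eq:prox}
x_t=\operatorname*{argmin}_{x\in\X}\Big\{f_t(x)+\frac{\|x-x_{t-1}\|^2}{2\eta_t}\Big\},
\end{equation}
and the heavy-ball method in the averaging form of \cite{SGD21},
\begin{equation}\label{eq:hb}
w_t=\Pi\big(w_{t-1}-\eta_tg_t(x_{t-1})\big),\qquad x_t=\beta_tx_{t-1}+(1-\beta_t)w_t,\qquad w_0=x_0 .
\end{equation}
When $\beta_t\equiv\beta$ and the projection is inactive, \eqref{eq:hb} becomes $x_t=x_{t-1}+\beta(x_{t-1}-x_{t-2})-(1-\beta)\eta_tg_t(x_{t-1})$.

\begin{corollary}\label{cor:alg}
Let $c$ be as in Corollary~\ref{cor:lil} and let $\bar\beta\in[0,1)$. On $\Omega_\delta$, the bound \eqref{eq:lil} holds for projected SGD, for \eqref{eq:prox} and for \eqref{eq:hb}, simultaneously over all $x_0\in\X$, all $\eta\in\mathcal S(\mu;c,A,t_0)$ and all sequences $\beta_t\in[0,\bar\beta]$. The constant depends only on $c,A,t_0$ and $\bar\beta$.
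\end{corollary}

Thus the choice among the three methods can also be made in hindsight. The momentum parameters may change at every step without any condition on their variation.

\subsection{Oja's algorithm for PCA}

Let $X_1,X_2,\dots\in\R^d$ be i.i.d.\ with $\|X_t\|\le B$. Suppose that $\Sigma=\E X_1X_1^\top$ has eigengap $\rho=\lambda_1-\lambda_2>0$ and leading eigenvector $v^*$. Oja's iterates are the unit vectors
\[
v_t\ \propto\ (I+\eta_tX_tX_t^\top)\,v_{t-1}.
\]
The losses are not convex, so Theorem~\ref{thm:main} does not apply. We use the product structure instead. For a real sequence $w$ on an integer interval $I=(s,t]$, put
\[
\TV_I(w)=|w_{s+1}|+\sum_{j=s+2}^{t}|w_j-w_{j-1}|+|w_t| .
\]
In matrix products, later factors stand on the left.

\begin{prop}[matrix products]\label{prop:prod}
Let $\Xi_1,\dots,\Xi_N$ be independent centered $d\times d$ matrices with $\|\Xi_j\|_F\le\nu$. With probability at least $1-\delta$, the following holds for all $\eta\in[0,\infty)^N$ and all diagonal matrices $M_1,\dots,M_N$ with entries in $[0,1]$. If
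\[
\omega:=600\,\nu\,\TV_{(0,N]}(\eta)\sqrt{N\log(e/\delta)}\ \le\ (2+\log_2N)^{-2},
\]
then, for every interval $I\subset(0,N]$,
\[
\Big\|\prod_{j\in I}(M_j+\eta_j\Xi_j)-\prod_{j\in I}M_j\Big\|_{\rm op}\le\omega .
\]
\end{prop}

For monotone weights, $\omega$ is of order $\nu\max_j\eta_j\sqrt{N\log(e/\delta)}$. This is the usual square-root scale of concentration for a product with fixed weights; compare \cite{HNTW}.

\begin{thm}\label{thm:oja}
For each $A\ge1$ there is a constant $C=C(A)$ with the following property. Let $t_0\ge3$ be an integer with $t_0\ge CB^4\rho^{-2}\log(e/\delta)\log^4t_0$. With probability at least $1-\delta$,
\[
\tan^2(v_t,v^*)\le C\Big(\frac{t_0}{t+t_0}\Big)^{3/2}\tan^2(v_0,v^*)
+C\,\frac{B^4}{\rho^2}\cdot\frac{\log(1/\delta)+\log\log(t+15)}{t+t_0}
\]
for all $t\ge1$, all $\eta\in\mathcal S(\rho;1,A,t_0)$ and all $v_0$ with $\sin^2(v_0,v^*)\le1/2$.
\end{thm}

Theorem 3 of \cite{PRS} also assumes a warm start, and it treats one schedule. Its $1/t$ term carries an additional factor $\log(1/\delta)$, while our offset $t_0$ carries a factor $\log^4t_0$. A warm start can be produced by the first phase of \cite{HNW}. Since the bound is uniform in $v_0$, that phase may use the same observations.

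\subsection{Lower bounds}

All three statements below concern projected SGD on problems that satisfy Assumption~\ref{ass} with $\mu=1$ and $G=9$.

\begin{thm}\label{thm:lower}
\begin{enumerate}
\item[(a)] There is a problem with $d=1$ and $\lambda=1$ such that, whenever $m$ divides $T$, some data-dependent schedule with $1/(2t)\le\eta_t\le\min\{1,2/t\}$ has $n_T\le Cm$ and
\[
\Pp\Big(|x_T-x^*|^2\ge\frac{m}{128\,T}\Big)\ge1-\frac{128}{m}.
\]
Here $a=3/2$ and $C$ is an absolute constant.
\item[(b)] For every $T\ge4$ there are a problem with $\lambda=1$ and a deterministic $x_0$ with the following property. With probability at least $0.95$, there is $\tau\in[0,2]$ for which the step sizes $\eta_t=1/(t+\tau)$ give $F(x_T)-F(x^*)\ge1/(4\sqrt T)$.
\item[(c)] The same holds for a problem with $\lambda=0$, with the conclusion $F(x_T)-F(x^*)\ge1/40$. In particular, $\|x_T-x^*\|\ge1/360$.
\end{enumerate}
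\end{thm}

In (a) the squares in \eqref{eq:nt} contribute $O(1)$, so the error is caused by the increases. The linear charge for them is therefore sharp up to the logarithmic factor.

In (b), the fixed schedule $\eta_t=1/t$ has expected excess risk $O(\log T/T)$ \cite{SZ}. Corollary~\ref{cor:lil} and the Lipschitz property give excess risk $O(\sqrt{\ell_T/T})$ for all $\tau\in[0,2]$ at once, and (b) shows that this rate is right up to the factor $\sqrt{\ell_T}$. For nonsmooth losses, hindsight is thus free for estimating $x^*$ but costly for the risk. If $F$ is smooth and $\nabla F(x^*)=0$, the fast rate passes from the distance to the risk.

In (b) and (c) the dimension is exponential in $T$. Part (c) shows that Theorem~\ref{thm:main} must depend on $d$ when $\lambda=0$.

\section{Outline of the argument}\label{sec:outline}

Replace $x$ by $\mu(x-x^*)/G$, $f$ by $\mu f/G^2$, $\eta_t$ by $\mu\eta_t$ and $\ve_t$ by $\mu^2\ve_t/G^2$. Then
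\begin{equation}\label{eq:norm}
\mu=G=1,\qquad x^*=0,\qquad\lambda\in\{0,1\},\qquad\operatorname{diam}\X\le2 .
\end{equation}
Taking $u=0$ in \eqref{eq:rec} leaves the term $f_t(x_{t-1})-f_t(0)$. Martingale methods cannot handle it, because $x_{t-1}$ may depend on $f_t$. We exchange it for the same term along a run with a larger, constant step size. A \emph{$\gamma$-run} is a sequence in $\X$ with $y_t=\Pi(y_{t-1}-\gamma g_t(y_{t-1}))$.

\begin{lemma}[comparison]\label{lem:comp}
Let $x$ be a descent path and $y$ a $\gamma$-run, and suppose that $\eta_t\le\gamma\le1$. Put
\[
\theta_t=\eta_t/\gamma,\qquad D_t=f_t(y_{t-1})-f_t(0),\qquad Q_t=\|y_t\|^2-2\ip{x_t}{y_t}.
\]
Then
\begin{align}
\|x_t-y_t\|^2&\le(1-\lambda\gamma)\|x_{t-1}-y_{t-1}\|^2+2(\gamma-\eta_t)\big(f_t(x_{t-1})-f_t(y_{t-1})\big)+3\gamma^2+\ve_t,\label{eq:A}\\
\|x_t\|^2&\le\big(1-\lambda(2-\theta_t)\eta_t\big)\|x_{t-1}\|^2-\theta_t(Q_t-Q_{t-1})-\lambda\eta_tQ_{t-1}\nonumber\\
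&\qquad-2\eta_t(1-\theta_t)D_t+3\eta_t\gamma+\ve_t.\label{eq:B}
\end{align}
\end{lemma}

Summed over time, \eqref{eq:A} says that a slow path cannot have a much smaller cumulative loss than a faster run, however the slow path was chosen. In \eqref{eq:B} the loss of $x$ has disappeared. The term $D_t$ involves only $y$, and the terms $\theta_t(Q_t-Q_{t-1})$ telescope up to the variation of the step sizes.

Probability is therefore needed only for countably many adapted runs, one for each $\gamma=2^{-k}$, started at $x^*$. Once the schedule is known, we cut time into epochs on which $\sum\eta_t$ is of constant order. On each epoch we pick a $\gamma$ proportional to the total variation of $\eta$ there. This choice makes the final bound linear in the variation.

When $\lambda=0$, \eqref{eq:B} shows no contraction. We recover it by also comparing with $\gamma$-runs started from the current point of the path. Such a run returns towards $x^*$, so $Q$ rises from $-\|x\|^2$ towards zero, and \eqref{eq:B} forces $\|x\|^2$ to fall. The dimension enters only in showing that this return happens from all starting points at once.

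\section{Conclusion and discussion}\label{sec:concl}

For strongly convex problems and for streaming PCA, the protection that time-uniform bounds give to the stopping time extends to the starting point and to a large class of schedules, at the same leading rate. Several questions remain open.

\begin{itemize}
\item \textbf{Merely convex losses.} When $\lambda=0$, we do not know the right dependence on $d$ in the lower-order term, nor whether every $a<2$ is allowed.
\item \textbf{Excess risk.} The example in Theorem~\ref{thm:lower}(b) exploits the instability of explicit subgradient steps. Proximal steps might keep the fast rate for the risk.
\item \textbf{Preconditioning.} Lemma~\ref{lem:comp} uses that the step size is a scalar. Coordinatewise step sizes chosen in hindsight need a different argument.
\item \textbf{Practical certificates.} Our constants are large. Combining Lemma~\ref{lem:comp} with the envelopes of \cite{ALBJ,BR} might give usable bounds that remain valid after tuning.
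\end{itemize}

\section{Proof of Theorem \ref{thm:main}}

We work in the normalization \eqref{eq:norm}. Since $\TV_I(w)$ is the variation of $w$ extended by zero outside $I=(s,t]$, it has the following properties.
\begin{enumerate}
\item[(V1)] We have $\max_I|w|\le\TV_I(w)/2$. By summation by parts, $|\sum_{j\in I}w_j(Q_j-Q_{j-1})|\le\TV_I(w)\max_{s\le j\le t}|Q_j|$.
\item[(V2)] Passing to a subinterval, or applying a $1$-Lipschitz map that fixes $0$, does not increase $\TV$. Multiplying by a monotone sequence with values in $[0,1]$ increases it by at most $\max_I|w|$, hence by a factor of at most $3/2$.
\item[(V3)] Suppose that $w\ge0$, $\Lambda\ge0$, and $-\sum_{j\in I'}D_j\le\Lambda$ for every interval $I'\subset I$. Then $-2\sum_{j\in I}w_jD_j\le\Lambda\TV_I(w)$.
\end{enumerate}
For (V3), write $w_j=\int_0^\infty\mathbf 1\{w_j>h\}\,dh$. The number of maximal intervals in $\{j:w_j>h\}$ integrates to $\TV_I(w)/2$.

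\subsection{Step 1: The good event}

Throughout, $\gamma=2^{-k}$ with $k\ge1$. Let $y^\gamma$ be the $\gamma$-run with $y_0^\gamma=0$, let $D^\gamma_t=f_t(y^\gamma_{t-1})-f_t(0)$, and put
\[
\Lambda(\gamma,t)=3+8\log\frac{9k^2(1+\gamma t)^2}{\delta}.
\]

\begin{lemma}\label{lem:ref}
With probability at least $1-2\delta/3$, for all $\gamma$ and all $0\le s<t$,
\[
\|y_s^\gamma\|^2\le\gamma\Lambda(\gamma,s),\qquad-\sum_{j=s+1}^tD_j^\gamma\le\Lambda(\gamma,s).
\]
\end{lemma}

\begin{proof}
Drop the superscript and put $\tilde D_j=D_j-\frac14\|y_{j-1}\|^2$. We have $|D_j|\le\|y_{j-1}\|$, and $\E[D_j\mid\F_{j-1}]\ge\frac12\|y_{j-1}\|^2$ by \eqref{eq:basic}. Hoeffding's lemma gives, for $0\le w\le1/2$,
\begin{equation}\label{eq:mgf}
\E\big[e^{-w\tilde D_j}\mid\F_{j-1}\big]\le\exp\big((w^2/2-w/4)\|y_{j-1}\|^2\big)\le1 .
\end{equation}
By convexity,
\begin{equation}\label{eq:yrec}
\|y_j\|^2\le\|y_{j-1}\|^2-2\gamma D_j+\gamma^2=(1-\gamma/2)\|y_{j-1}\|^2-2\gamma\tilde D_j+\gamma^2 .
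\end{equation}
Fix an integer $i\ge0$, and let $m=i/\gamma$ and $u=\log(9k^2(i+1)^2/\delta)$. By \eqref{eq:mgf} and the inequalities of Markov and Ville, each of the statements
\[
-\sum_{j=1}^m(1-\gamma/2)^{m-j}\tilde D_j\le2u,\qquad\qquad\sup_{t\ge m}\Big(-\sum_{j=m+1}^tD_j\Big)\le2u
\]
fails with probability at most $e^{-u}$. Since $\sum_{k,i}e^{-u}\le\delta/3$, all of them hold with probability at least $1-2\delta/3$.

On this event, unrolling \eqref{eq:yrec} gives $\|y_m\|^2\le\gamma(2+4u)$. For $m\le s<m+1/\gamma$, summing \eqref{eq:yrec} gives
\[
\|y_s\|^2+2\gamma\sum_{j=m+1}^sD_j\le\gamma(3+4u).
\]
Hence $\|y_s\|^2\le\gamma(3+8u)$ and $-\sum_{j=s+1}^tD_j\le2u+(3+4u)/2$. Finally, $3+8u\le\Lambda(\gamma,s)$.
\end{proof}

The rest of this step is needed only when $\lambda=0$. A \emph{$\gamma$-block} is an interval $(m,m']$ with $m=8i/\gamma$ and $m'=m+8/\gamma$, where $i\ge0$ is an integer. If $z$ and $z'$ are $\gamma$-runs and $\Delta=z-z'$, then
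\begin{equation}\label{eq:two}
\|\Delta_j\|^2\le\|\Delta_{j-1}\|^2-2\gamma b_j+4\gamma^2,\qquad
b_j:=\ip{g_j(z_{j-1})-g_j(z'_{j-1})}{\Delta_{j-1}}\in\big[0,2\|\Delta_{j-1}\|\big].
\end{equation}
Within a block, therefore, $\|\Delta_j\|\le\|\Delta_m\|+6\sqrt\gamma$. Take $z'=y^\gamma$. On the event of Lemma~\ref{lem:ref}, every $\gamma$-run on the block then satisfies
\begin{equation}\label{eq:stay}
\max_{m\le j\le m'}\|z_j\|\le\|z_m\|+8\sqrt{\gamma\Lambda(\gamma,m')}.
\end{equation}

\begin{lemma}\label{lem:forget}
Outside a further event of probability at most $\delta/3$, every $\gamma$-run $z$ on every $\gamma$-block $(m,m']$ satisfies
\[
\|z_{m'}\|\le\tfrac14\|z_m\|+r_0,\qquad r_0:=10^5\big(\sqrt{\gamma\Lambda(\gamma,m')}+\gamma d\big).
\]
\end{lemma}

\begin{proof}
Fix $\gamma$ and the block, and write $\Lambda=\Lambda(\gamma,m')$. We may assume $\gamma\Lambda\le1$, since otherwise $r_0>2$. For each $r\in\{r_0,2r_0,4r_0,\dots\}$, choose a deterministic $r/20$-net $\mathcal N_r$ of $\{x\in\X:\|x\|\le r\}$, contained in that set, with at most $41^d$ points. Let $z^w$ denote the $\gamma$-run started from $w$ at time $m$.

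Fix $w\in\mathcal N_r$ and let $\Delta=z^w-z^0$. Then $\|\Delta_j\|\le2r$, so $0\le b_j\le4r$. By \eqref{eq:basic}, $\E[b_j\mid\F_{j-1}]\ge\|\Delta_{j-1}\|^2$. Put $U_j=\frac12\|\Delta_{j-1}\|^2-b_j$. Since $e^{-h}\le1-h/2$ on $[0,1]$, we have $\E[e^{pU_j/(4r)}\mid\F_{j-1}]\le1$ for every $p\in[0,1]$. Unrolling \eqref{eq:two} gives
\[
\|\Delta_{m'}\|^2\le e^{-8}r^2+4\gamma+2\gamma\sum_{j=m+1}^{m'}(1-\gamma)^{m'-j}U_j .
\]
By Markov's inequality, the sum is at most $4r^2/(10^4\gamma)$ except with probability $e^{-r/(10^4\gamma)}$. When it is, $\|\Delta_{m'}\|\le r/20+2\sqrt\gamma$.

We have $r_0/(10^4\gamma)\ge10(\Lambda+d)$. The failure probabilities, summed over $r$ and $w$, are thus at most $41^d\sum_{l\ge0}e^{-10\cdot2^l(\Lambda+d)}\le e^{-\Lambda}$. Since $e^{-\Lambda}\le\delta/(9k^2(i+1)^2)$, the sum over all $\gamma$ and all blocks is at most $\delta/3$.

Now let $z$ be any $\gamma$-run on the block. Take the smallest admissible $r\ge\|z_m\|$, and $w\in\mathcal N_r$ within $r/20$ of $z_m$. Then
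\[
\|z_{m'}\|\le\|z_{m'}-z^w_{m'}\|+\|z^w_{m'}-z^0_{m'}\|+\|z^0_{m'}\|\le r/10+16\sqrt{\gamma\Lambda}.
\]
As $r\le\max\{2\|z_m\|,r_0\}$, the claim follows.
\end{proof}

Let $\Omega_\delta$ be the intersection of the events constructed in these two proofs. It is defined through countably many adapted runs and has probability at least $1-\delta$. The rest of the proof is deterministic and takes place on $\Omega_\delta$.

\subsection{Step 2: Proof of the comparison lemma}

Write $x=x_{t-1}$ and $y=y_{t-1}$, and drop the index $t$ from $f,\eta,\theta,\ve$. Apply \eqref{eq:rec} with $u=y_t$. Since $f(y_t)\le f(y)+\gamma$,
\[
\|x_t-y_t\|^2\le\|x-y_t\|^2-2\eta\big(f(x)-f(y)\big)+2\eta\gamma+\ve .
\]
The $\gamma$-run satisfies \eqref{eq:rec} with step size $\gamma$ and slack $\gamma^2$. With $u=x$ this reads
\[
\|y_t-x\|^2\le(1-\lambda\gamma)\|y-x\|^2+2\gamma\big(f(x)-f(y)\big)+\gamma^2 .
\]
Together these give \eqref{eq:A}. Next, \eqref{eq:rec} with $u=0$ gives
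\[
\|x_t\|^2\le(1-\lambda\eta)\|x\|^2-2\eta\big(f(x)-f(0)\big)+\ve .
\]
Add $1-\theta$ times this inequality to $\theta$ times \eqref{eq:A}. The terms in $f(x)$ cancel, because $\theta(\gamma-\eta)=\eta(1-\theta)$. Substituting $\|x_j-y_j\|^2=\|x_j\|^2+Q_j$ for $j=t-1,t$ yields \eqref{eq:B}. \hfill$\square$

\subsection{Step 3: One epoch}

\begin{lemma}\label{lem:epoch}
Let $\alpha\in(0,2)$ if $\lambda=1$, and $\alpha=1/32$ if $\lambda=0$. For $\zeta\in(0,1)$ and $\bar\Gamma\ge1$ there are $\theta_0\in(0,1/2]$ and $C$, depending only on $\alpha,\zeta,\bar\Gamma$, with the following property. Suppose that a descent path, an interval $I=(s,t]$ and $\gamma=2^{-k}\le\theta_0$ satisfy $\TV_I(\eta)\le\theta_0\gamma$ and $\Gamma_{s,t}\le\bar\Gamma$. Then
\[
\|x_t\|^2\le\big(e^{-\alpha\Gamma_{s,t}}+\zeta\big)\|x_s\|^2+C\Big(\gamma\Lambda(\gamma,t)+\gamma^2d_*^2+\sum_{j\in I}\ve_j\Big).
\]
\end{lemma}

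\begin{proof}
Put $\Lambda=\Lambda(\gamma,t)$, $S=\sum_{j\in I}\ve_j$ and $M=\max_{s\le j\le t}\|x_j\|$. We require $\theta_0\le2-\alpha$. By (V1), $\theta_j\le\theta_0$ on $I$.

\emph{A first bound, and the case $\lambda=1$.} Use \eqref{eq:B} with $y=y^\gamma$. By Lemma~\ref{lem:ref}, $|Q_j|\le Q^*:=\gamma\Lambda+2M\sqrt{\gamma\Lambda}$ for $s\le j\le t$. The coefficient of $\|x_{j-1}\|^2$ is at most $1-\lambda\alpha\eta_j\in[0,1]$. Fix $q\in I$ and unroll from $s$ to $q$. This produces the nondecreasing weights $p_j=\prod_{i=j+1}^q(1-\lambda\alpha\eta_i)$. By (V1)--(V3) and Lemma~\ref{lem:ref}, with sums over $(s,q]$,
\[
\Big|\sum p_j\theta_j(Q_j-Q_{j-1})\Big|\le Q^*,\quad
-2\sum p_j\eta_j(1-\theta_j)D_j^\gamma\le\gamma\Lambda,\quad
\sum p_j\eta_j\big(|Q_{j-1}|+3\gamma\big)\le\bar\Gamma(Q^*+3\gamma).
\]
Hence, with $C$ depending only on $\bar\Gamma$,
\begin{equation}\label{eq:first}
\|x_q\|^2\le e^{-\lambda\alpha\Gamma_{s,q}}\|x_s\|^2+S+C\gamma\Lambda+CM\sqrt{\gamma\Lambda}.
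\end{equation}
Maximize over $q$ and use $CM\sqrt{\gamma\Lambda}\le M^2/2+C^2\gamma\Lambda/2$. This gives
\begin{equation}\label{eq:M}
M^2\le2\|x_s\|^2+2S+C\gamma\Lambda .
\end{equation}
If $\lambda=1$, the lemma follows from \eqref{eq:first} with $q=t$, the inequality $CM\sqrt{\gamma\Lambda}\le\zeta M^2/2+C^2\gamma\Lambda/(2\zeta)$, and \eqref{eq:M}.

\emph{The case $\lambda=0$.} Put $R^2=\gamma\Lambda+\gamma^2d^2$. Let $H\ge2$ be a power of two, to be chosen, and require $\theta_0\le1/(2H)$. Then $\gamma'=H\gamma\le1/2$. Below, $C_0$ denotes absolute constants, and $C_H$ constants that depend only on $H$.

Freeze the path outside $I$: set $\eta_j=\ve_j=0$ for $j\notin I$, $x_j=x_s$ for $j<s$, and $x_j=x_t$ for $j>t$. This is again a descent path. Consider a $\gamma$-block $J=(m,m']$ that meets $I$. Since $m'\le t+8/\gamma$, we have $\Lambda(\gamma,m')\le C_0\Lambda$ and $\Lambda(\gamma',m')\le C_H\Lambda$. Let $z$ be the $\gamma$-run on $J$ with $z_m=x_m$, and define $D_j$ and $Q_j$ from $x$ and $z$. By \eqref{eq:stay} and Lemma~\ref{lem:forget},
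\begin{equation}\label{eq:z}
\|z_j\|\le M+C_0R,\qquad|Q_j|\le C_0(M^2+R^2),\qquad\|z_{m'}\|\le\tfrac14\|x_m\|+C_0R .
\end{equation}

The run $z$ need not be adapted, so we bound its loss by comparing it with the faster run $y^{\gamma'}$. Sum \eqref{eq:A} for the pair $(z,y^{\gamma'})$ over an interval $(p,q]\subset J$, and use $2(\gamma'-\gamma)\ge\gamma'$. This gives
\[
-\sum_{j=p+1}^qD_j\le-\sum_{j=p+1}^qD_j^{\gamma'}+\frac{\|z_p-y_p^{\gamma'}\|^2}{\gamma'}+4\gamma'|J| .
\]
By Lemma~\ref{lem:ref} and \eqref{eq:z},
\begin{equation}\label{eq:zloss}
-\gamma\sum_{j=p+1}^qD_j\le3M^2/H+C_HR^2 .
\end{equation}

Let $\bar\theta=\Gamma_{m,m'}/8$ be the average of $\theta_j$ over $J$, and let $v=\sum_{j=m+2}^{m'}|\theta_j-\theta_{j-1}|$. Then $\TV_J(\theta-\bar\theta)\le3v$ and $\TV_J(\theta)\le2\bar\theta+3v$. Sum \eqref{eq:B} over $J$ and apply (V1)--(V3), \eqref{eq:z} and \eqref{eq:zloss}:
\[
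\|x_{m'}\|^2\le\|x_m\|^2-\bar\theta(Q_{m'}-Q_m)+\mathcal E_J,\qquad
\mathcal E_J=C_0\Big(v+\frac{\bar\theta}H\Big)M^2+C_H(v+\bar\theta)R^2+\sum_{j\in J}\ve_j .
\]
Here $Q_m=-\|x_m\|^2$, and by \eqref{eq:z},
\[
-Q_{m'}\le\tfrac14\|x_{m'}\|^2+4\|z_{m'}\|^2\le\tfrac14\|x_{m'}\|^2+\tfrac12\|x_m\|^2+C_0R^2 .
\]
After enlarging $C_H$, we obtain $(1-\bar\theta/4)\|x_{m'}\|^2\le(1-\bar\theta/2)\|x_m\|^2+\mathcal E_J$. Therefore
\[
\|x_{m'}\|^2\le e^{-\Gamma_{m,m'}/32}\|x_m\|^2+2\mathcal E_J .
\]
Over the blocks that meet $I$, the numbers $\bar\theta$ sum to at most $\bar\Gamma$, and the numbers $v$ to at most $\theta_0$. Iterating,
\[
\|x_t\|^2\le e^{-\Gamma_{s,t}/32}\|x_s\|^2+C_0(\theta_0+\bar\Gamma/H)M^2+C_H\bar\Gamma R^2+2S .
\]
Choose $H$, and then $\theta_0$, so that $C_0(\theta_0+\bar\Gamma/H)\le\zeta/2$. The lemma follows from \eqref{eq:M}.
\end{proof}

\subsection{Step 4: Joining the epochs}

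If $\lambda=1$, fix $a<a'<\alpha<2$. If $\lambda=0$, let $a'=2a=1/40$ and $\alpha=1/32$. Choose $L\ge1$ so large that $e^{-\alpha L}\le\zeta:=\frac12e^{-a'(L+1)}$. Take $\theta_0$ from Lemma~\ref{lem:epoch} with $\bar\Gamma=L+1$. From now on, constants depend only on $a$.

Fix a descent path and a time $t$. We define epochs backwards, starting from $s_0=t$. If $s_i>0$, let $s_{i+1}$ be the largest $s\ge0$ with $\Gamma_{s,s_i}\ge L$, or $0$ if there is none. Put $I_i=(s_{i+1},s_i]$ and $\tau_i=\Gamma_{s_i,t}$. Since $\eta_j\le1$,
\begin{equation}\label{eq:epochs}
\Gamma_{s_{i+1},s_i}\le L+1,\qquad\tau_i\ge iL,\qquad\tau_i\le\Gamma_{s,t}\le\tau_i+L\quad(s\in I_i).
\end{equation}

Let $V_i=\sum_{s\in I_i}(\eta_s^2+|\eta_s-\eta_{s-1}|)$. We claim that $\max_{I_i}\eta\le V_i$. If $s_{i+1}=0$, this follows from $\eta_0=0$. Otherwise $\sum_{I_i}\eta_s\ge1$, so $\min_{I_i}\eta\le\sum_{I_i}\eta_s^2$, and the claim follows again. Hence $\TV_{I_i}(\eta)\le3V_i$. Let $\gamma_i$ be the integer power of two with
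\[
3(V_i+1/t)\le\theta_0\gamma_i<6(V_i+1/t).
\]

If $\gamma_i\le\theta_0$, Lemma~\ref{lem:epoch} applies. Moreover $\Lambda(\gamma_i,t)\le C(\ell_t+\log(t\gamma_i))$, because $\gamma_i\ge1/t$. If $\gamma_i>\theta_0$, we simply have $\|x_{s_i}\|^2\le4\le C\gamma_i$. In both cases,
\begin{equation}\label{eq:step}
\|x_{s_i}\|^2\le K_i\,e^{-a'\Gamma_{s_{i+1},s_i}}\|x_{s_{i+1}}\|^2+C\Big(\gamma_i\big(\ell_t+\log(t\gamma_i)\big)+\gamma_i^2d_*^2+\sum_{s\in I_i}\ve_s\Big).
\end{equation}
By the choice of $L$ and $\zeta$, we can take $K_i=1$ when $s_{i+1}>0$, and $K_i=C$ for the one epoch with $s_{i+1}=0$.

It remains to relate the $\gamma_i$ to $n_t$. Put $p_s=e^{-a\Gamma_{s,t}}$. Summation by parts and $p_{s+1}\le e^ap_s$ give
\[
\sum_{s=1}^tp_s(\eta_{s-1}-\eta_s)\le\sum_{s=1}^{t-1}(p_{s+1}-p_s)\eta_s\le a\sum_{s=1}^{t-1}p_{s+1}\eta_{s+1}\eta_s\le ae^a\sum_{s=1}^tp_s\eta_s^2 .
\]
Since $|h|=2h_+-h$, this and \eqref{eq:epochs} yield
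\begin{equation}\label{eq:sumgamma}
\sum_ie^{-a\tau_i}\gamma_i\le Cn_t/t .
\end{equation}
In particular $\log(t\gamma_i)\le C+a\tau_i+\log n_t$. As $(1+\tau)e^{-a'\tau}\le Ce^{-a\tau}$,
\[
\sum_ie^{-a'\tau_i}\gamma_i\big(\ell_t+\log(t\gamma_i)\big)\le C\,\frac{n_t(\ell_t+\log n_t)}t .
\]
If $\lambda=0$, then $a'=2a$, and \eqref{eq:sumgamma} also gives $\sum_ie^{-a'\tau_i}\gamma_i^2\le Cn_t^2/t^2$. Finally, $e^{-a'\tau_i}\le Cp_s$ for $s\in I_i$. Iterating \eqref{eq:step} and inserting these bounds proves the theorem. \hfill$\square$

\section{Proof of Proposition \ref{prop:prod}}

Pad the sequence with $\Xi_j=0$, $\eta_j=0$ and identity matrices $M_j$, up to the smallest length $2^k\ge N$. Write $W=\TV_{(0,N]}(\eta)$ and $\mathsf L=\log(e/\delta)$.

\emph{Step 1: The good event.} For a dyadic interval $I$ of length $2^i$, $0\le i\le k$, put
\[
\Psi_I^2=\sum_{p,q=1}^d\ \max_{r\in I}\Big|\sum_{j\in I,\ j\le r}(\Xi_j)_{pq}\Big|^2 .
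\]
Doob's $L^2$ inequality gives $\E\Psi_I^2\le4\nu^2|I|$. Changing one $\Xi_j$ changes $\Psi_I$ by at most $2\nu$. McDiarmid's inequality therefore gives $\Pp(\Psi_I>2\nu\sqrt{|I|}+u)\le e^{-u^2/(2\nu^2|I|)}$. Assign failure probability $4^{i-k}\delta/2$ to each of the $2^{k-i}$ intervals of length $2^i$. With probability at least $1-\delta$, all dyadic intervals then satisfy
\[
\Psi_I\le4\nu\sqrt{2^i(1+k-i)\mathsf L}.
\]
The rest of the proof is deterministic.

\emph{Step 2: The linear term.} Let $\Phi_I=\prod_{j\in I}(M_j+\eta_j\Xi_j)$ and $\bar\Phi_I=\prod_{j\in I}M_j$. For $I=(s,t]$, write $\Phi_I=\bar\Phi_I+Z_I+R_I$, where
\[
Z_I=\sum_{j\in I}\eta_j\,\bar\Phi_{(j,t]}\,\Xi_j\,\bar\Phi_{(s,j-1]} .
\]
The $(p,q)$ entry of $Z_I$ is $\sum_jw_j(\Xi_j)_{pq}$, where $w$ is $\eta$ multiplied by two monotone sequences with values in $[0,1]$. By (V1) and (V2), $\|Z_I\|_F\le\frac94W\Psi_I$. For dyadic $I$ of length $2^i$, this gives
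\[
\|Z_I\|_F\le z_i:=z\,2^{(i-k)/2}\sqrt{1+k-i},\qquad z:=9\nu W\sqrt{2^k\mathsf L}\le\omega/46 .
\]

\emph{Step 3: The remainder.} Let $r_i$ be the largest value of $\|R_I\|_F$ over dyadic intervals of length $2^i$. Then $r_0=0$. If $I_1$ and $I_2$ are the first and second halves of $I$, then $Z_I=\bar\Phi_{I_2}Z_{I_1}+Z_{I_2}\bar\Phi_{I_1}$, and so
\[
R_I=\bar\Phi_{I_2}R_{I_1}+R_{I_2}\bar\Phi_{I_1}+(Z_{I_2}+R_{I_2})(Z_{I_1}+R_{I_1}).
\]
Hence $r_{i+1}\le2r_i+(z_i+r_i)^2$. If $r_l\le z_l$ for all $l<i$, then
\[
r_i\le4\sum_{l<i}2^{i-1-l}z_l^2\le2z^2\,2^{i-k}(k+1)^2\le z_i,
\]
because $2z(k+1)^2\le1$ by the assumption on $\omega$. By induction, $\|\Phi_I-\bar\Phi_I\|_F\le2z_i$ for every dyadic $I$ of length $2^i$.

Any interval $I$ is a disjoint union of dyadic intervals, with at most two of each length. Their errors sum to at most $4\sum_iz_i\le26z\le1$. The matrices $\bar\Phi$ are contractions, so $\|\Phi_I-\bar\Phi_I\|_{\rm op}\le e^{26z}-1\le45z\le\omega$. \hfill$\square$

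\section{Proof of Theorem \ref{thm:oja}}

Work in an eigenbasis of $\Sigma$ whose first vector is $v^*$. Dividing the update by a positive scalar does not affect $v_t$, and
\[
\frac{I+\eta_tX_tX_t^\top}{1+\eta_t\lambda_1}=M_t+\tilde\eta_t\Xi_t,\qquad
M_t=\frac{I+\eta_t\Sigma}{1+\eta_t\lambda_1},\quad
\tilde\eta_t=\frac{\eta_t}{1+\eta_t\lambda_1},\quad
\Xi_t=X_tX_t^\top-\Sigma .
\]
We have $\|\Xi_t\|_F\le2B^2$. The matrix $M_t$ is diagonal. Its first entry is $1$, and its other entries lie in $[0,1-\rho\tilde\eta_t]$.

\emph{Step 1: Products over one doubling of time.} For $k\ge0$, let $N_k=2^kt_0$, $J_k=(N_k-t_0,2N_k-t_0]$ and $\delta_k=\delta/(2(k+1)^2)$. By \eqref{eq:class} and (V2), $\TV_{J_k}(\tilde\eta)\le4A/(\rho N_k)$. Put
\[
\omega_k=4800\,A\,\frac{B^2}\rho\sqrt{\frac{\log(e/\delta_k)}{N_k}} .
\]
The quantity $2^{-k}(2+\log_2N_k)^4\log(e/\delta_k)$ is at most an absolute constant times $\log(e/\delta)\log^4t_0$. So, for $C(A)$ large enough, the assumption on $t_0$ gives $\omega_k\le\min\{0.01,(2+\log_2N_k)^{-2}\}$ for all $k$.

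Apply Proposition~\ref{prop:prod} on each $J_k$ at level $\delta_k$. With probability at least $1-\delta$, for all $k$ and all schedules in the class, the product over any subinterval of $J_k$ is within $\omega_k$ of the corresponding product of the $M_t$.

\emph{Step 2: The angle.} We have $\rho\tilde\eta_t\ge(t+t_0+\lambda_1/\rho)^{-1}$. Also $t_0\ge25\lambda_1/\rho$, since $\rho\le\lambda_1\le B^2$. Hence
\[
\prod_{t\in J_k}(1-\rho\tilde\eta_t)\le\frac{N_k+\lambda_1/\rho}{2N_k+\lambda_1/\rho}\le0.51 .
\]
Let $h_k=|\tan(v_{N_k-t_0},v^*)|$ and suppose that $h_k\le1$. Rescale $v_{N_k-t_0}$ to have first coordinate $1$, so that its norm is at most $2$. Then
\[
|\tan(v_t,v^*)|\le\frac{h_k+2\omega_k}{1-2\omega_k}\quad(t\in J_k),\qquad
h_{k+1}\le\frac{0.51h_k+2\omega_k}{1-2\omega_k}\le0.55h_k+3\omega_k\le1 .
\]
Since $h_0\le1$, these bounds hold for all $k$. We have $\omega_i\le2^{(k-i)/2}\omega_k$ for $i\le k$, and $0.55\sqrt2<1$. It follows that $h_k\le0.55^kh_0+C\omega_k$. To finish, note that $0.55^2\le2^{-3/2}$, and that $N_k<t+t_0\le2N_k$ and $\log(e/\delta_k)\le C\ell_t$ for $t\in J_k$. \hfill$\square$

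\section{Proof of Theorem \ref{thm:lower}}

\emph{Part (a).} Let $\X=[-1,1]$ and $f(x;\xi)=x^2/2-\xi x$, where $\xi$ is a uniform random sign. Then $x^*=0$. Split $(0,T]$ into $m$ blocks of equal length, and let $S_1,\dots,S_m$ be the sums of the $\xi_t$ over these blocks. Set $w_t=2$ on the blocks with positive sum and $w_t=1$ elsewhere. Let $W_t=\sum_{s\le t}w_s$ and $\eta_t=w_t/W_t$. Then
\[
W_Tx_T=\sum_{t\le T}w_t\xi_t=\sum_{i=1}^m\big(S_i+(S_i)_+\big).
\]
Khintchine's inequality gives $\E|S_i|\ge\sqrt{T/(2m)}$. The right side thus has mean at least $\sqrt{mT/8}$, and its variance is at most $4T$. By Chebyshev's inequality, it is at least $\sqrt{mT/32}$ with probability at least $1-128/m$. Since $W_T\le2T$, the lower bound follows.

For $t\ge2$ we have $\eta_t\le2/3$, so $\log(W_t/W_{t-1})=-\log(1-\eta_t)\le\eta_t+2\eta_t^2$. This gives $e^{-3\Gamma_{s,T}/2}\le C(s/T)^{3/2}$ for $s\ge1$. The step size increases only at the first index $s$ of a block, and then by at most $2/s$. Inserting these bounds in \eqref{eq:nt} gives $n_T\le Cm$.

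\emph{Parts (b) and (c).} Let $N=3\cdot2^T$ and $\sigma=1/(100T)$. A point is $x=(v,x^{(0)},\dots,x^{(N)})$, with $v=(p,q)\in\R^2$ and $x^{(j)}\in\R^T$. Let $\X$ be the ball of radius $3$ about the origin. Put $w_0=(1,0)$, and for $1\le j\le N$ let $w_j$ be the unit vector in the direction $(j/N,1)$. Define
\[
h(x)=(\sigma-q)_++\max_{0\le j\le N,\ 1\le i\le T}\big\{x^{(j)}(i)+\sigma\ip{w_j}v\big\}.
\]
Let $\xi$ be a uniformly random subset of $\{1,\dots,N\}$. The losses are
\begin{align*}
\text{(b)}\quad f(x;\xi)&=h(x)+\tfrac12\|x\|^2+\max_{j\in\xi}\|x^{(j)}\|,\\
\text{(c)}\quad f(x;\xi)&=h(x)+\tfrac12\|v\|^2+\tfrac12\|x^{(0)}\|^2+\sum_{j\in\xi}\|x^{(j)}\|^2,
\end{align*}
where an empty maximum is zero. To define $g$, break ties in $h$ by the smallest index, and take the subgradient of the last term to be zero wherever that term vanishes. In (c), $F=h+\frac12\|\cdot\|^2$. Assumption~\ref{ass} holds with $\mu=1$ and $G=9$, with $\lambda=1$ in (b) and $\lambda=0$ in (c). The starting point has $v=(1,0)$ and all other coordinates zero.

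With probability $1-(1-2^{-T})^N\ge1-e^{-3}>0.95$, some $j\in\{1,\dots,N\}$ belongs to none of $\xi_1,\dots,\xi_T$. Fix such a $j$ and take $\tau=\sigma+j/N$. At the first step, the term $(\sigma-q)_+$ is active and the maximum in $h$ selects the pair $(0,1)$. Therefore $(1+\tau)v_1=(\tau-\sigma,1)=(j/N,1)$. We claim that for $1\le t\le T$,
\[
(t+\tau)v_t=(j/N,1)-(t-1)\sigma w_j,
\]
and that the only other nonzero coordinates of $x_t$ are $x^{(0)}(1)$ and $x^{(j)}(1),\dots,x^{(j)}(t-1)$, all of them negative.

The claim holds for $t=1$. If it holds at some $t<T$, then $v_t$ is a positive multiple of $w_j$ and $q_t\ge0.99/(T+2)>\sigma$. So $(\sigma-q)_+$ is inactive and the maximum selects $(j,t)$. The term involving $\xi_{t+1}$ vanishes, because $j\notin\xi_{t+1}$. This gives the claim at $t+1$. The projection is never active, since $\|v_t\|\le\sqrt2$, $\|x_t^{(0)}\|\le1$ and $\|x_t^{(j)}\|^2\le\sum_{s\ge2}s^{-2}\le1$.

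At time $T$ we have $x_T^{(j)}(T)=0$, so $h(x_T)\ge0$. Also $F(x^*)\le F(0)=\sigma$. In (b), the first $T-1$ coordinates of $x_T^{(j)}$ equal $-1/(T+\tau)$, and a fresh $\xi$ contains $j$ with probability $1/2$. Hence
\[
F(x_T)-F(x^*)\ge\frac{\sqrt{T-1}}{2(T+2)}-\sigma\ge\frac1{4\sqrt T}.
\]
In (c), the coordinate $x^{(j)}(1)$ stays equal to $-1/(2+\tau)\le-1/4$ from time $2$ on. Hence $F(x_T)-F(x^*)\ge1/32-\sigma\ge1/40$. The bound on the distance follows because $F$ is $9$-Lipschitz. \hfill$\square$

\appendix
\section{Technical proofs}

\subsection*{Proof of Corollary \ref{cor:lil}}

Take $a$ as in Theorem~\ref{thm:main} with $ac>1$. By \eqref{eq:class},
\[
e^{-a\Gamma_{s,t}}\le\Big(\frac{s+t_0+1}{t+t_0+1}\Big)^{ac}\le C\Big(\frac{s+1}t\Big)^{ac},\qquad
\sum_{2^k\le s<2^{k+1}}\big(\mu^2\eta_s^2+\mu(\eta_s-\eta_{s-1})_+\big)\le C2^{-k}.
\]
Hence $n_t\le1+Ct\sum_{2^k\le t}(2^k/t)^{ac}2^{-k}\le C$. The slack term in Theorem~\ref{thm:main} is at most $KG^2n_t/(\mu^2t)$. The initial term is at most $CG^2/(\mu^2t)$, by the diameter bound in \eqref{eq:basic}. \hfill$\square$

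\subsection*{Proof of Corollary \ref{cor:alg}}

Projected SGD has slack $G^2\eta_t^2$. For the other two methods we use that, for $x,x',u\in\X$,
\begin{equation}\label{eq:shift}
f_t(x)+\frac\lambda2\|x-u\|^2\ge f_t(x')+\frac\lambda2\|x'-u\|^2-3G\|x-x'\| .
\end{equation}
This follows from the Lipschitz property and $\lambda\operatorname{diam}\X\le2G$.

The objective in \eqref{eq:prox} is $(\lambda+1/\eta_t)$-strongly convex, so
\[
(1+\lambda\eta_t)\|x_t-u\|^2\le\|x_{t-1}-u\|^2-2\eta_t\big(f_t(x_t)-f_t(u)\big)-\|x_t-x_{t-1}\|^2 .
\]
Taking $u=x_{t-1}$ gives $\|x_t-x_{t-1}\|\le G\eta_t$. By \eqref{eq:shift}, the recursion \eqref{eq:rec} holds with $\ve_t=6G^2\eta_t^2$.

For \eqref{eq:hb}, let $r_t=\|w_t-x_t\|$. Then $r_0=0$ and $r_t\le\bar\beta(r_{t-1}+G\eta_t)$. By \eqref{eq:class}, $\eta_s\le(A/c)(1+t-s)\eta_t$ for $s\le t$. Hence $\max\{r_{t-1},r_t\}\le CG\eta_t$. Assumption~\ref{ass} and \eqref{eq:shift} give
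\[
\ip{g_t(x_{t-1})}{w_{t-1}-u}\ge f_t(w_{t-1})-f_t(u)+\frac\lambda2\|w_{t-1}-u\|^2-4Gr_{t-1}.
\]
So $\{w_t\}$ is a descent path with slack $G^2\eta_t^2+8G\eta_tr_{t-1}\le CG^2\eta_t^2$. Corollary~\ref{cor:lil} bounds $\|w_t-x^*\|^2$, and $\|x_t-w_t\|^2\le CG^2/(\mu t)^2$. \hfill$\square$

\end{document}
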